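\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\rK}{\widetilde{K}_0}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\ev}{\mathrm{ev}}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{exam}[equation]{Example}

\title{\Large A Short Proof of the Borsuk-Ulam Theorem for Theta-Deformed\\ and Anticommuting Even Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Passer proved a Borsuk-Ulam theorem in $K_0$ for noncommutative even spheres whose self-adjoint generator is either central or anticommutes with the remaining generators. We give one short proof for both families, based on the Pimsner-Voiculescu sequence. The proof shows that equivariant maps have odd degree, and it allows any mixture of commutation and anticommutation.
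\end{abstract}

\section{Introduction}

The $\theta$-deformed spheres (\cite{na97}, \cite{co01}) are generated by normal coordinates which commute up to scalars. In even dimension one coordinate is self-adjoint, and the scalars attached to it are taken to be signs. It is convenient to record these signs in the parameter matrix.

\begin{defn}\label{defn:sphere}
Fix $n \geq 1$. A \textit{parameter matrix} is a matrix $\omega = (\omega_{jk})_{0 \leq j,k \leq n}$ such that $|\omega_{jk}| = 1$, $\omega_{jj} = 1$, $\omega_{kj} = \overline{\omega_{jk}}$, and $\omega_{0j} \in \{\pm 1\}$. Its \textit{sphere}, of dimension $2n$, is the universal unital $C^*$-algebra
\[
S_\omega = C^*\big(z_0, \ldots, z_n \ \big| \ z_0 = z_0^*, \ \ z_jz_j^* = z_j^*z_j, \ \ z_kz_j = \omega_{jk}z_jz_k, \ \ z_0z_0^* + \ldots + z_nz_n^* = 1\big).
\]
The \textit{antipodal map} is the automorphism $\alpha: z_j \mapsto -z_j$.
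\end{defn}

Let $x = z_0$ and $\rho = (\omega_{jk})_{1 \leq j,k \leq n}$. If the signs $\omega_{01}, \ldots, \omega_{0n}$ are all $1$, then $S_\omega$ is the $\theta$-deformed sphere $C(\Sph^{2n}_\rho)$. If they are all $-1$, then $S_\omega$ is the algebra $\fR^{2n}_\rho$ introduced by Passer in \cite{pa17}. We are interested in how the following classical statement extends to these algebras.

\begin{thm}[Borsuk-Ulam]
A continuous self-map of $\Sph^k$ which commutes with $v \mapsto -v$ has odd degree.
\end{thm}

$K$-theory has been used to prove Borsuk-Ulam theorems for $q$-deformed spheres (\cite{ya13}; see also \cite{ba15}) and for $\theta$-deformed odd spheres (\cite{pa16}). The main theorem of \cite{pa17} covers even dimensions: the algebras $C(\Sph^{2n}_\rho)$ and $\fR^{2n}_\rho$ have $K_0 \cong \Z[1] \oplus \Z$, and an equivariant, unital $*$-homomorphism between any two of them is nontrivial on the second summand.

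The proof in \cite{pa17}, which is the only one we know of, treats the two families separately. For central $x$, it reduces to the odd-dimensional theorem of \cite{pa16}. For anticommuting $x$, it first computes $K_0$ from \cite{pa16}, the $K$-theory of projective space, and the invariance of $K$-theory under Rieffel deformation. It then constructs a mod $2$ invariant of unitaries through a series of explicit homotopies, which settles the case of commuting $z_1, \ldots, z_n$. Finally, it reaches general $\rho$ by smooth approximation, perturbing the entries to roots of unity of odd order.

None of these steps is needed below. For a unital $C^*$-algebra $D$, write $\rK(D) = K_0(D)/\Z[1]$. An induction on the number of coordinates, using the Pimsner-Voiculescu sequence, shows that $\rK$ is $\Z$ for the sphere, and that it becomes $\Z/2^{n+1}\Z$ once we adjoin a self-adjoint unitary implementing $\alpha$. In the latter group, a rotation shows that the class of any projection with $\alpha(P) = I - P$ is its matrix size. This gives Passer's theorem in a slightly stronger form.

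\begin{thm}\label{thm:main}
Let $A$ and $B$ be spheres of dimension $2n$ as in Definition \ref{defn:sphere}, with possibly different parameter matrices. In particular, each may be of type $C(\Sph^{2n}_\rho)$ or $\fR^{2n}_\rho$. Then $K_0(A)$ and $K_0(B)$ are isomorphic to $\Z \oplus \Z$, with $[1]$ corresponding to $(1, 0)$. If $\Phi: A \to B$ is a unital $*$-homomorphism with $\Phi\alpha = \alpha\Phi$, then in any such coordinates, the second entry of $\Phi_*(0, 1)$ is odd, hence nonzero.
\end{thm}

\section{Coordinates}

Fix a sphere $B = S_\omega$. As Natsume and Olsen did for odd spheres (\cite{na97}), we split each coordinate into a radius and a unitary. Two elementary facts will be used to identify the resulting algebras.

\begin{itemize}
\item[(F1)] A $*$-homomorphism which is equivariant for continuous actions of a compact group, and is injective on the fixed point subalgebra, is injective. (Average a positive element of the kernel.)
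\item[(F2)] Let $X$ be a locally compact Hausdorff space, let $T$ be a unital $C^*$-algebra, and let $L$ be a $C^*$-subalgebra of $C_0(X, T)$ containing $C_0(X)$. Then $L$ contains every $f \in C_0(X,T)$ such that $f(r) \in \{g(r): g \in L\}$ for all $r$. (Use a partition of unity.)
\end{itemize}

The unitaries will come from a quantum torus $T$. Begin with $M_2(\C)$, which is the universal $C^*$-algebra on two anticommuting self-adjoint unitaries $\delta$ and $u_0$. Form $n$ successive crossed products by $\Z$, adjoining unitaries $u_1, \ldots, u_n$ with
\[
u_j \delta u_j^* = -\delta, \qquad u_j u_k u_j^* = \omega_{kj} u_k \quad (0 \leq k < j),
\]
and call the result $T$. Each stage is universal for its relations, so multiplying $\delta, u_0$ by signs and the other generators by unimodular scalars defines an automorphism. In particular, the next crossed product is always defined.

Let $\sigma$ be the automorphism of $T$ which negates $\delta$ and fixes every $u_k$, and let $\theta_j$ be conjugation by $u_j$. We use the same letters for their pointwise actions on $T$-valued functions. For $0 \leq j \leq n$ and a point $r = (r_0, \ldots, r_j)$ of $X_j := [0, \infty)^{j+1}$, set
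\[
T(r) = C^*(1, \, u_k : r_k > 0), \qquad \widehat{T}(r) = C^*(\delta, \, u_k : r_k > 0).
\]
These subalgebras of $T$ are invariant under all of the automorphisms just described. At the origin they are $\C$ and $E := C^*(\delta) \cong \C^2$. Let $\Sph^n_+$ denote the set of unit vectors in $X_n$.

\begin{lem}\label{lem:model}
The rule $z_j \mapsto r_ju_j$ defines an isomorphism
\[
B \cong \{f \in C(\Sph^n_+, T) : f(r) \in T(r) \textrm{ for all } r\}.
\]
\end{lem}
\begin{proof}
The functions $r_ju_j$ satisfy the relations of $B$, so the rule defines a unital $*$-homomorphism $\psi$. Its range contains each $r_j = |r_ju_j|$, hence all of $C(\Sph^n_+)$, and the values of its range at $r$ make up $T(r)$. By (F2), $\psi$ is surjective.

The Fuglede-Putnam theorem turns $z_kz_j = \omega_{jk}z_jz_k$ into $z_kz_j^* = \overline{\omega_{jk}}z_j^*z_k$, so each $z_j^*z_j$ is central. An irreducible representation $\pi$ of $B$ therefore has $\pi(|z_j|) = r_j$ for some $r \in \Sph^n_+$. The operators $v_j = \pi(z_j)/r_j$, defined when $r_j > 0$, are unitaries with $v_kv_j = \omega_{jk}v_jv_k$, and $v_0$ is self-adjoint if it is present.

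Let $U$ be the universal $C^*$-algebra for these relations on the $v_j$. The natural surjection $U \to T(r)$ is equivariant for the action of $\{\pm 1\} \times \mathbb{T}^n$ which rescales generators. Ordered monomials span a dense subspace of $U$, and all of them except $1$ average to zero, so the fixed point subalgebra is $\C$. By (F1), $U \cong T(r)$. Thus $u_j \mapsto v_j$ defines a representation of $T(r)$, whose composition with $a \mapsto \psi(a)(r)$ is $\pi$. Every irreducible representation then vanishes on $\ker \psi$, so $\psi$ is injective.
\end{proof}

From now on we identify $B$ with this function algebra, and we enlarge it to
\[
\widehat{B} := \{f \in C(\Sph^n_+, T) : f(r) \in \widehat{T}(r) \textrm{ for all } r\}.
\]
This is a copy of $B \rtimes_\alpha \Z_2$, but we only need to know that it contains $E$ as constant functions, that it is invariant under $\sigma$, and that
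\begin{equation}\label{eq:implement}
\delta a \delta = \alpha(a), \qquad \sigma(a) = a \qquad (a \in B).
\end{equation}
Both identities are clear on the generators $r_ju_j$.

\section{Cones}

The \textit{mapping cone} of an inclusion $\iota: D \to F$ of $C^*$-algebras is
\[
\Cone(D, F) = \{f \in C_0([0, \infty), F) : f(0) \in D\}.
\]
The six term sequence of the surjection $\ev: f \mapsto f(0)$ takes the following form, with indices read mod $2$ (\cite{bl98}, section 15.3).
\begin{equation}\label{eq:cone}
K_{i+1}(D) \xrightarrow{\ \iota_*\ } K_{i+1}(F) \longrightarrow K_i(\Cone(D, F)) \xrightarrow{\ \ev_*\ } K_i(D) \xrightarrow{\ \iota_*\ } K_i(F)
\end{equation}
If $F = D \rtimes_\theta \Z$ for an automorphism $\theta$ of a (possibly nonunital) $C^*$-algebra $D$, we also have the Pimsner-Voiculescu exact sequence (\cite{pi80}; \cite{bl98}, Theorem 10.2.1).
\begin{equation}\label{eq:PV}
K_{i+1}(D) \xrightarrow{\ \iota_*\ } K_{i+1}(F) \longrightarrow K_i(D) \xrightarrow{\ 1 - \theta_*\ } K_i(D) \xrightarrow{\ \iota_*\ } K_i(F)
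\end{equation}
The relationship between these sequences is well known (see \cite{ar16}), and we need only what can be read off from exactness.

\begin{lem}\label{lem:PV}
Let $M = \Cone(D, D \rtimes_\theta \Z)$. The range of $\ev_*: K_i(M) \to K_i(D)$ is $(1 - \theta_*)K_i(D)$. If $K_i(D)$ is isomorphic to $0$ or $\Z$, then $K_i(M) \cong K_i(D)$.
\end{lem}
\begin{proof}
By (\ref{eq:cone}) and (\ref{eq:PV}), the maps $\ev_*$ and $1 - \theta_*$ have equal ranges and isomorphic kernels. If $K_i(D) = 0$, the kernel and range both vanish. If $K_i(D) \cong \Z$, then $1 - \theta_*$ is multiplication by $0$ or $2$, so one of the kernel and range vanishes while the other is isomorphic to $\Z$.
\end{proof}

To apply the lemma, we pass from the sphere to the surrounding Euclidean space, which can be assembled one coordinate at a time. For $0 \leq j \leq n$, let
\[
V_j = \{f \in C_0(X_j, T) : f(r) \in T(r) \textrm{ for all } r\},
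\]
and define $\widehat{V}_j$ in the same way from $\widehat{T}(r)$. The first and last of these algebras are mapping cones.
\begin{equation}\label{eq:first}
V_0 = \Cone(\C, C^*(u_0)) \qquad \qquad \widehat{V}_0 = \Cone(E, M_2(\C))
\end{equation}
\begin{equation}\label{eq:last}
V_n \cong \Cone(\C, B) \qquad \qquad \widehat{V}_n \cong \Cone(E, \widehat{B})
\end{equation}
Indeed, (\ref{eq:first}) is the definition, and (\ref{eq:last}) sends $f$ to the path whose value at $t$ is the function $r \mapsto f(tr)$ on $\Sph^n_+$. In each case $\ev$ is evaluation at the origin. The steps in between are also mapping cones.

\begin{lem}\label{lem:step}
For $1 \leq j \leq n$, we have $V_j \cong \Cone(V_{j-1}, V_{j-1} \rtimes_{\theta_j} \Z)$, where $\ev$ corresponds to restriction to the face $r_j = 0$. The same holds with $\widehat{V}$ in place of $V$.
\end{lem}
\begin{proof}
Since $u_j$ implements $\theta_j$, there is a $*$-homomorphism $V_{j-1} \rtimes_{\theta_j} \Z \to C_0(X_{j-1}, T)$ which sends a finitely supported sequence $(f_m)$ to $\sum f_mu_j^m$. It carries the dual action of the circle to the action which rescales $u_j$, so it is injective by (F1). Its range contains $g$, $gu_j$, and $gr_ku_k$ for all $g \in C_c(X_{j-1})$ and $k < j$, so the values of its range at $r$ make up $C^*(T(r), u_j)$. By (F2),
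\[
V_{j-1} \rtimes_{\theta_j} \Z \cong \{f \in C_0(X_{j-1}, T) : f(r) \in C^*(T(r), u_j) \textrm{ for all } r\}.
\]
Now view a function in $C_0(X_j, T)$ as a path in the variable $r_j$. It belongs to $V_j$ exactly when the path starts in $V_{j-1}$ and lies in the displayed algebra for $r_j > 0$. The argument for $\widehat{V}_j$ is the same, with $\widehat{T}(r)$ in place of $T(r)$ and with $g\delta$ added to the list of functions.
\end{proof}

\begin{prop}\label{prop:K}
There is an isomorphism $K_0(B) \cong \Z \oplus \Z$ taking $[1]$ to $(1, 0)$. The group $\rK(\widehat{B})$ is cyclic of order $2^{n+1}$, generated by the class of $e = \frac{1}{2}(1 + \delta)$.
\end{prop}
\begin{proof}
The group $K_0(E)$ is free on $[e]$ and $[1]$. Let $\xi = [e] - [1 - e]$, and note that $\sigma_*\xi = -\xi$. Let $\varepsilon_j: K_0(\widehat{V}_j) \to K_0(E)$ be induced by evaluation at the origin. We claim that for $0 \leq j \leq n$,
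\begin{equation}\label{eq:induction}
K_0(V_j) = 0, \qquad K_1(V_j) \cong \Z, \qquad K_1(\widehat{V}_j) = 0, \qquad \Ran(\varepsilon_j) = 2^j\Z\xi.
\end{equation}

For $j = 0$, apply (\ref{eq:cone}) to the finite-dimensional inclusions in (\ref{eq:first}). On $K_0$, the first induces the diagonal map $\Z \to \Z^2$. The second induces a surjection with kernel $\Z\xi$, as $e$ and $1 - e$ have rank one in $M_2(\C)$. This gives all four statements.

By Lemmas \ref{lem:PV} and \ref{lem:step}, the first three statements pass from $j - 1$ to $j$. For the fourth, $\theta_j$ agrees with $\sigma$ on $E$, so the same lemmas give
\[
\Ran(\varepsilon_j) = \varepsilon_{j-1}\big((1 - \theta_{j*})K_0(\widehat{V}_{j-1})\big) = (1 - \sigma_*)\Ran(\varepsilon_{j-1}) = (1 - \sigma_*)(2^{j-1}\Z\xi) = 2^j\Z\xi.
\]

Finally, apply (\ref{eq:cone}) to (\ref{eq:last}) and use (\ref{eq:induction}) with $j = n$ to obtain two exact sequences.
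\[
0 \to K_0(\C) \to K_0(B) \to \Z \to 0 \qquad \qquad 0 \to 2^n\Z\xi \to K_0(E) \to K_0(\widehat{B}) \to 0
\]
The first splits, which proves the claim for $B$. Since $\xi = 2[e] - [1]$, the second shows that $\rK(\widehat{B})$ is generated by $[e]$ subject only to $2^{n+1}[e] = 0$.
\end{proof}

\section{Projections}

Following \cite{pa17}, we test equivariant maps on projections with $\alpha(P) = I - P$, where automorphisms act on matrices entry by entry. The condition says that the self-adjoint unitary $b = 2P - I$ is \textit{odd}, meaning $\alpha(b) = -b$. The usual recursion for the Bott projection provides an example of size $2^n$.

\begin{exam}\label{exam:bott}
Define matrices $b_j \in M_{2^j}(B)$ by
\[
b_0 = z_0, \qquad b_j = \left[\begin{array}{cc} b_{j-1} & z_j^*I \\ z_jI & -\theta_j(b_{j-1}) \end{array}\right] \quad (1 \leq j \leq n).
\]
Since $\theta_j$ multiplies each $z_k$ by a scalar, every $b_j$ is odd and self-adjoint. We have $z_ja = \theta_j(a)z_j$ for all $a \in B$, so the off-diagonal blocks of $b_j^2$ vanish, and induction gives $b_j^2 = (r_0^2 + \ldots + r_j^2)I$. Therefore $P_B := \frac{1}{2}(I + b_n) \in M_{2^n}(B)$ is a projection with $\alpha(P_B) = I - P_B$.
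\end{exam}

\begin{thm}\label{thm:parity}
Let $P \in M_N(B)$ be a projection with $\alpha(P) = I - P$, and let $d$ be its class in $\rK(B) \cong \Z$. Then $N \equiv 2^nd \pmod{2^{n+1}}$. In particular, $d$ is odd whenever $N$ is an odd multiple of $2^n$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:K}, the inclusion of $B$ in $\widehat{B}$ induces a homomorphism
\[
\iota_*: \Z \cong \rK(B) \to \rK(\widehat{B}) \cong \Z/2^{n+1}\Z,
\]
where $[e]$ corresponds to $1$ on the right. By (\ref{eq:implement}), the self-adjoint unitaries $b = 2P - I$ and $\delta I$ anticommute. It follows that
\[
\tfrac{1}{2}\big(I + (\cos t) \, b + (\sin t) \, \delta I\big), \qquad 0 \leq t \leq \pi/2,
\]
is a path of projections in $M_N(\widehat{B})$ from $P$ to $eI_N$. Hence $\iota_*(d) = N$.

The automorphism $\sigma$ fixes $B$ pointwise, but it acts on $\rK(\widehat{B})$ as $-1$ because $\sigma(e) = 1 - e$. So $\iota_*(1)$ is its own negative, and must be $0$ or $2^n$. The previous paragraph, applied to $P_B$, shows that $2^n$ is in the range of $\iota_*$. Thus $\iota_*(1) = 2^n$, and $N = \iota_*(d) = 2^nd$ in $\Z/2^{n+1}\Z$.
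\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $K_0$ groups are given by Proposition \ref{prop:K}. If $k$ is the second entry of $\Phi_*(0, 1)$, then the induced map $\rK(A) \to \rK(B)$ is multiplication by $k$. Let $P_A$ be the projection of Example \ref{exam:bott} for $A$. Since $\Phi$ is unital and equivariant, Theorem \ref{thm:parity} applies to $\Phi(P_A) \in M_{2^n}(B)$ and shows that its class in $\rK(B)$ is odd. This class is a multiple of $k$, so $k$ is odd.
\end{proof}

The induction explains why commutation and anticommutation need no separate treatment. The parameters affect it only through the maps $\theta_{j*}$. On a copy of $\Z$, either sign of $\theta_{j*}$ leads to the same group in Lemma \ref{lem:PV}. The factors of $2$ are collected at the origin, where all of the coordinates vanish and $\theta_j$ simply negates $\delta$.

\section{Acknowledgments}

The condition $\alpha(P) = I - P$, and the deduction of a Borsuk-Ulam theorem from a statement about such projections, are due to Passer \cite{pa17}. Lemma \ref{lem:model} and Example \ref{exam:bott} adapt constructions from \cite{na97} and \cite{pa17}, and the cones of Lemma \ref{lem:step} are noncompact relatives of the twisted joins in \cite{pa16b}. For the commutative sphere, the second half of Proposition \ref{prop:K} amounts to the classical computation of $K^0(\mathbb{RP}^{2n})$. Our proof is modeled on the equivariant treatment of projective spaces in \cite{at67}, section 2.7, with Lemma \ref{lem:PV} in the role of the Thom isomorphism. Arici and Rennie \cite{ar16} give a much finer comparison of exact sequences than that lemma, in the setting of Cuntz-Pimsner algebras. The rotation between anticommuting self-adjoint unitaries is a standard device in the Clifford algebra approach to $K$-theory (\cite{ka78}).

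\end{document}
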